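\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

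\title{A short proof of the Gaussian and bootstrap approximations\\
for stratified incomplete $U$-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stratified incomplete local simplex tests of Song, Chen and Kato rest on
two theorems: a Gaussian approximation for the supremum of a stratified
incomplete $U$-process, and the validity of a multiplier bootstrap for it.
We give a short proof of both from classical inequalities. The function class
is discretized after conditioning on the data, and the error of the jackknife
bootstrap is identified with the H\'ajek remainder of a second $U$-process.
The resulting bounds are no larger than the original ones. One of the original
moment conditions, and the requirement that the sampling budget be at least of
order $n$, turn out to be unnecessary.
\end{abstract}

\section{Introduction}

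The subject of this paper is the distribution theory behind a test for the
curvature of a regression function. In the model
\begin{equation}\label{eq:model}
Y=f_0(V)+\varepsilon,\qquad V\in\R^d,\qquad \E[\varepsilon\mid V]=0,
\end{equation}
concavity of $f_0$ can be examined on any $r=d+2$ observations for which one
covariate lies inside the simplex spanned by the others \cite{AJ}. Local
averages of such comparisons form a $U$-process of order $r$, which is costly to
evaluate. Song, Chen and Kato \cite{SCK} therefore keep only a random set of
$r$-tuples, drawn independently for each region of the covariate space.

Their main result \cite[Theorems 6.1 and 6.2]{SCK} covers general classes of
kernels. It states, with explicit rates, that the supremum of the sampled
process and its bootstrap version are both close in law to one Gaussian
supremum. The proof fills Appendices A--C of \cite{SCK}. It also imports the
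local maximal inequalities and jackknife calculations of \cite{CK20} and the
high-dimensional central limit theorems of \cite{CCK17}.

\subsection{Our contributions}

We prove both theorems without those inputs and without any lemma of
\cite{SCK}. We then deduce the bounded version and the calibration theorem for
the concavity test \cite[Theorems 2.3 and 3.2]{SCK}.

\head{Technical contributions.} Three changes shorten the argument.

(i) \emph{We condition before we discretize.} In \cite{SCK} a net is fixed in
advance, so the increments of the sampled process and of two bootstrap
processes must each be controlled by local maximal inequalities. Given the
data, however, these processes see a kernel only through fewer than $n^r$ of
its values. A net that reproduces all these values to polynomial accuracy is
still small, and the triangle inequality bounds its error. Only the H\'ajek
projection, an ordinary empirical process, needs a fixed net.

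(ii) \emph{The jackknife bootstrap is itself a $U$-process.} Let $U^{(k)}(h)$ be
the average of $h$ over the tuples that contain $k$. For multipliers $\xi_k$,
\begin{equation}\label{eq:key}
\frac rn\sum_{k=1}^n\xi_kU^{(k)}(h)=U_n(\tilde h),\qquad
\tilde h:=(\xi_1+\dots+\xi_r)\,h(x_1,\dots,x_r),
\end{equation}
where the right side is a $U$-statistic in the pairs $(\xi_i,X_i)$. The estimate
that linearizes the statistic therefore linearizes the bootstrap as well. This
replaces the analysis of the squared jackknife errors.

(iii) \emph{All comparisons are made at one scale.} A single interpolation lemma
handles the H\'ajek projection, the sampling noise and the bootstrap.
Anti-concentration is applied once, and no separate theory of high-dimensional
$U$-statistics is needed.

\head{Statistical contributions.} The shorter proof gives slightly more. The
condition (MT-5) and the standing assumption $N\ge n/r$ of \cite{SCK} are
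dropped, and one term disappears from each rate (Remark \ref{rem:compare}). For
the concavity test, the lower bound on the variance of the kernel follows from
non-degeneracy alone.

\subsection{Related work}

We know of no proof of these theorems other than that of \cite{SCK}. We keep its
device of treating the sampling noise conditionally on the data, which comes
from \cite{CK19}. Our auxiliary lemmas are variants of known results, and we
include their proofs for completeness. Euclidean classes and their stability
properties are due to \cite{NP}. Lemma \ref{lem:sums} corresponds to
\cite[Lemmas 8 and 9]{CCK15} and \cite[Corollary 5.1]{CCK14}. Lemma
\ref{lem:U}(a) is essentially the local maximal inequality of \cite{CK20} for VC
type classes. We use the same ingredients (symmetrization, hypercontractivity
and the block averaging of \cite{H63}), with one net in place of chaining. Lemma
\ref{lem:compare} is a form of the Slepian--Stein comparison in
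\cite[Theorems 3.1 and 3.2]{CCK16}, and our treatment of the H\'ajek projection
follows Theorem 2.1 there.

The jackknife multiplier bootstrap for $U$-processes is from \cite{CK20}, and
$U$-processes weighted by products of multipliers are studied in \cite{Han}.
Later work gives refined normal approximations for finite families of complete
$U$-statistics \cite{IK}, for a single incomplete $U$-statistic \cite{Leung},
and for sums of independent vectors \cite{CCKK}. We do not use these results,
and we make no claim that our exponents are optimal.

\subsection{Organization of the paper}

Section \ref{sec:setup} defines the processes and states the bounded case.
Section \ref{sec:test} treats the concavity test, and Section \ref{sec:main}
states the general theorems. Appendices \ref{app:max} and \ref{app:compare}
contain the tools, and Appendices \ref{app:proofs} and \ref{app:test} the proofs.

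\subsection{Notation}

Let $[n]=\{1,\dots,n\}$, and let $I_{n,r}$ be the set of increasing $r$-tuples
from $[n]$. We take $r\ge2$ and $n\ge r\vee4$. The function $P^{r-\ell}f$ is
obtained from $f$ by integrating its last $r-\ell$ arguments against $P$. We
write $\|\cdot\|_k$ for the $L^k$ norm under the relevant law, and
$\|x\|_T=\sup_{t\in T}|x(t)|$. For a partition $\cP$ of $T$, $\osc_\cP x$ is the
supremum of $|x(t)-x(t')|$ over pairs $t,t'$ in a common cell. Unless stated
otherwise, $C$ and the constants hidden in $\lesssim$ depend only on $r$ and on
the constant $C_0\ge1$ in the assumptions. We set $0/0=0$ and $1/\infty=0$.

\section{Stratified incomplete $U$-processes}\label{sec:setup}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$ on a measurable space $S$. Let $\cH$
be a class of symmetric measurable kernels on $S^r$, and put
$U_n(h)=|I_{n,r}|^{-1}\sum_{\iota\in I_{n,r}}h(X_\iota)$. The definitions in
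this section are those of \cite{SCK}.

\subsection{Test statistics}

The class is divided into $M$ strata, and $\sigma(h)\in[M]$ is the stratum of
$h$. Given a budget $N$, let $Z^{(m)}_\iota$, for $m\in[M]$ and
$\iota\in I_{n,r}$, be Bernoulli variables with mean $p_n=N/|I_{n,r}|$. With
$m=\sigma(h)$ and $\widehat N^{(m)}=\sum_\iota Z^{(m)}_\iota$, define
\[
U'_{n,N}(h)=\frac1{\widehat N^{(m)}}\sum_\iota Z^{(m)}_\iota h(X_\iota),\qquad
\bM_n=\sup_{h\in\cH}\sqrt n\,\big(U'_{n,N}(h)-\E U'_{n,N}(h)\big).
\]

\subsection{Bootstrap calibration}

Given a second budget $N_2$, let $Z^{(k,m)}_\iota$, for $k\in[n]$, $m\in[M]$ and
$\iota\ni k$, be Bernoulli variables with mean $N_2/\binom{n-1}{r-1}$. Put
$\widehat N_2^{(k,m)}=\sum_{\iota\ni k}Z^{(k,m)}_\iota$. Let $\xi_k$ and
$\xi_\iota^{(m)}$ be standard normal. The observations, Bernoulli variables and
multipliers are mutually independent, and $\cD_n'$ denotes all of them except
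the multipliers. With $m=\sigma(h)$ and $\alpha_n=n/N$, define
\begin{gather*}
\bG^{(k)}(h)=\frac1{\widehat N_2^{(k,m)}}\sum_{\iota\ni k}Z_\iota^{(k,m)}h(X_\iota),
\qquad \overline\bG(h)=\frac1n\sum_k\bG^{(k)}(h),\\
\bU^\#(h)=\frac r{\sqrt n}\sum_k\xi_k\big(\bG^{(k)}(h)-\overline\bG(h)\big)
+\Big(\frac{\alpha_n}{\widehat N^{(m)}}\Big)^{1/2}
\sum_\iota\xi_\iota^{(m)}Z_\iota^{(m)}\big(h(X_\iota)-U'_{n,N}(h)\big),
\end{gather*}
and $\bM_n^\#=\sup_{h\in\cH}\bU^\#(h)$.

\subsection{The approximation result for bounded kernels}

The following conditions are used throughout.

\smallskip\noindent(PM) The suprema defining $\bM_n$ and $\bM_n^\#$ are almost
surely equal to the suprema over some countable subclass.

\smallskip\noindent(VC) $\cH$ has a measurable envelope $H$. There are $A\ge e$
and $\nu\ge1$ such that, for all finitely supported probability measures $Q$ and
$\epsilon\in(0,1)$, it is covered by at most $(A/\epsilon)^\nu$ balls of
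$L^2(Q)$-radius $\epsilon\|H\|_{L^2(Q)}$. We put $K_n=\nu\log(A\vee n)$.

\smallskip\noindent(MB) $\log M\le C_0\log n$.

\smallskip
Condition (PM) is the measurability convention of \cite{SCK}, stated in the form
in which it is used. It holds when each stratum is pointwise measurable. For
bounded kernels the moment condition is as follows.

\smallskip\noindent(MT-$\infty$) For some $D_n\ge1$ and all $h\in\cH$, $s\in[4]$,
we have $\Var(P^{r-1}h)\ge1/C_0$, $\Var(h)\ge D_n^{2r-2}/C_0$, and
\begin{align}
\|P^{r-\ell}|h|^s\|_k&\le C_0D_n^{2r(s-1)-s+2\ell-2\ell/k},
&&0\le\ell\le r,\ k\in\{2,3,4\},\label{eq:inf1}\\
\|P^{r-\ell}H^s\|_k&\le C_0D_n^{2r(s-1)-s+2\ell-(2\ell-2)/k},
&&1\le\ell\le r,\ k\in\{2,\infty\}.\label{eq:inf2}
\end{align}

\begin{theorem}\label{thm:bounded}
Assume {\rm(PM), (VC), (MB)} and {\rm(MT-$\infty$)}, and let
\[
\varrho_n'=\Big(\frac{D_n^{2r}K_n^7}{N\wedge N_2}\Big)^{1/8}
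+\Big(\frac{D_n^2K_n^7}n\Big)^{1/8}+\Big(\frac{D_n^3K_n^4}n\Big)^{2/7}.
\]
Then $\sup_t|\Pro(\bM_n\le t)-\Pro(\bM_n^\#\le t\mid\cD_n')|\le C\varrho_n'$
with probability at least $1-C\varrho_n'$.
\end{theorem}

\begin{proof}
Condition (MT) of Section \ref{sec:main} holds with $q=\infty$, $B_n=D_n^r$ and
a larger $C_0$. Indeed, \eqref{eq:inf1} gives the upper bounds in \eqref{MTa}
(take $\ell=s=1$), \eqref{MTb} ($k=2$) and \eqref{MTe} ($\ell=0$, $s=2$). The
bound \eqref{eq:inf2} with $k\in\{2,q\}$ gives \eqref{MTc} and \eqref{MTd}
($\ell=r$, $s=1$). If $\varrho_n'\le1$, the rates in Theorems \ref{thm:gauss}
and \ref{thm:boot} are at most $C\varrho_n'$.
\end{proof}

\section{Local simplex tests: statistical guarantees}\label{sec:test}

In model \eqref{eq:model} let $X=(V,Y)$, $r=d+2$ and $x_i=(v_i,y_i)$. Suppose
that some $v_j=\sum_{i\ne j}a_iv_i$ is an interior point of the simplex spanned
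by the other $v_i$, with barycentric coordinates $a_i$. Then we put
$w(x_1,\dots,x_r)=\sum_{i\ne j}a_iy_i-y_j$, and otherwise we put $w=0$. For $v$
in a compact convex set $\cV$, define
\[
h_v^{\rm id}=w\cdot b_n^{d/2}\prod_{i=1}^rb_n^{-d}L\Big(\frac{v-v_i}{b_n}\Big),
\]
and define $h_v^{\rm sg}$ in the same way with $\mathrm{sign}(w)$ in place of
$w$. The strata come from a partition of $\cV$ into $M$ sets. Let $\cV^b$ be the
$b$-enlargement of $\cV$ in the maximum norm. For either family $\{h_v\}$ we
assume the following.

\smallskip\noindent(C1) The fixed kernel $L$ is the indicator of $(-1/2,1/2)^d$,
or is continuous, of bounded (Hardy--Krause) variation and supported in
$[-1/2,1/2]^d$.

\noindent(C2) $\log M\le C_0\log n$.

\noindent(C3) $1\le b_n^{-3d/2}\le C_0n^{1-1/C_0}$.

\noindent(C4) $V$ has a Lebesgue density that is at most $C_0$ on $\cV^{2b_n}$.

\noindent(C5) $\Var(P^{r-1}h_v)\ge1/C_0$ for all $v\in\cV$ and $n\ge C_0$.

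\noindent(C6) For $h^{\rm id}_v$ only: for some $\beta_0>0$ and all
$v\in\cV^{b_n}$, we have $|f_0(v)|\le C_0$ and
$\E[\exp(|\varepsilon/C_0|^{\beta_0})\mid V=v]\le e$. This includes the case
$|\varepsilon|\le C_0$.

\begin{theorem}\label{thm:test}
Assume {\rm(C1)--(C6)}, and let $N=n^\kappa b_n^{-dr}$ and
$N_2=n^{\kappa'}b_n^{-dr}$ with $\kappa,\kappa'>0$. There is a constant $C$,
determined by $C_0,d,\kappa,\kappa',\beta_0$ and $L$, for which
\[
\sup_t\big|\Pro(\bM_n\le t)-\Pro(\bM_n^\#\le t\mid\cD_n')\big|\le Cn^{-1/C}
\]
holds with probability at least $1-Cn^{-1/C}$.
\end{theorem}

\begin{proof}
Appendix \ref{app:test} checks the hypotheses of Theorems \ref{thm:gauss} and
\ref{thm:boot}.
\end{proof}

\section{Gaussian approximation and bootstrap under general moments}
\label{sec:main}

\noindent(MT) There are $q\in[4,\infty]$ and $B_n\ge D_n\ge1$ such that the
following hold for all $h\in\cH$ and $s\in[4]$, where $c_s=B_n^{2s-2}D_n^{-s}$
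and $g_h=P^{r-1}h-P^rh$:
\begin{align}
&Pg_h^2\ge1/C_0,\qquad P|g_h|^3\le C_0D_n,\qquad Pg_h^4\le C_0D_n^2;
\tag{MT-a}\label{MTa}\\
&\|P^{r-\ell}|h|^s\|_2\le C_0c_sD_n^\ell\quad
\text{for }\ell\in\{0,1,2\},\ \ell+s>2;\tag{MT-b}\label{MTb}\\
&\begin{aligned}
&\|P^{r-\ell}H^s\|_2\le C_0c_sD_n^{\ell+1}\quad\text{for }2\le\ell\le r,\\
&\|P^{r-1}H^s\|_q\le C_0c_sD_n^2,\qquad
\|P^{r-2}H^s\|_q\le C_0c_sD_n^{4-2/q};
\end{aligned}\tag{MT-c}\label{MTc}\\
&\|H\|_2\le C_0B_n,\qquad\|H\|_q\le C_0B_n^{2-2/q}D_n^{2/q-1};
\tag{MT-d}\label{MTd}\\
&c_2/C_0\le\Var(h)\le C_0\min\{c_2,D_n^{2r-2}\}.\tag{MT-e}\label{MTe}
\end{align}
These are conditions (MT-0)--(MT-4) of \cite{SCK}, regrouped and with constant
factors allowed. Both rates below involve
\[
\omega_n(N)=\Big(\frac{D_n^2K_n^7}n\Big)^{1/8}
+\Big(\frac{B_n^2K_n^7}N\Big)^{1/8}
+\Big(\frac{D_n^2K_n^3}{n^{1-2/q}}\Big)^{1/4}
+\Big(\frac{M^{2/q}B_n^{2-4/q}D_n^{4/q}K_n^3}{N^{1-2/q}}\Big)^{1/4}.
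\]

\subsection{Gaussian approximation}

Let $W_A$ and $W_B$ be independent, separable, centered Gaussian processes on
$\cH$ with covariances
\[
\gamma_A(h,h')=P(g_hg_{h'}),\qquad
\gamma_B(h,h')=\Cov(h,h')\,\ind\{\sigma(h)=\sigma(h')\}.
\]
Put $W=rW_A+\alpha_n^{1/2}W_B$ and $\widetilde\bM_n=\sup_{h\in\cH}W(h)$.

\begin{theorem}\label{thm:gauss}
Under {\rm(PM), (VC), (MB)} and {\rm(MT)},
\[
\sup_t\big|\Pro(\bM_n\le t)-\Pro(\widetilde\bM_n\le t)\big|\le C\eta_n,\qquad
\eta_n:=\omega_n(N)+\Big(\frac{D_n^{3-2/q}K_n^2}{n^{1-1/q}}\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
We linearize, and then replace the sampling noise and the H\'ajek projection by
Gaussian processes, one at a time. This is done in Appendix \ref{app:gauss}.
\end{proof}

\subsection{Bootstrap validity}

\begin{theorem}\label{thm:boot}
Under {\rm(PM), (VC), (MB)} and {\rm(MT)}, with probability at least
$1-C\varrho_n$,
\[
\sup_t\big|\Pro(\bM_n^\#\le t\mid\cD_n')-\Pro(\widetilde\bM_n\le t)\big|
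\le C\varrho_n,\qquad
\varrho_n:=\omega_n(N\wedge N_2)
+\Big(\frac{D_n^{3-2/q}K_n^{5/2}}{n^{1-1/q}}\Big)^{1/3}.
\]
\end{theorem}

\begin{proof}
We linearize by \eqref{eq:key} and compare covariances. This is done in Appendix
\ref{app:boot}.
\end{proof}

\begin{remark}\label{rem:compare}
In both theorems of \cite{SCK}, the last two terms of $\omega_n$ carry $K_n^4$
and $K_n^5$ in place of $K_n^3$. Their Theorem 6.1 has $K_n^{5/2}$ in the last
term of $\eta_n$, and the further term
$(n^{4r/q}K_n^5B_n^{2-8/q}D_n^{8/q}/N)^{1/4}$. Their Theorem 6.2 has
$(D_n^{3-2/q}K_n^4/n^{1-1/q})^{2/7}$ as the last term of $\varrho_n$, and the
further term $(D_n^{8-8/q}K_n^{15}/n^{3-4/q})^{1/14}$. Since $K_n\ge1$ and a
bound above one is vacuous, Theorems \ref{thm:gauss} and \ref{thm:boot} imply
those results for every $q\in[4,\infty]$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AJ} J.~Abrevaya and W.~Jiang. A nonparametric approach to measuring and
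testing curvature. \emph{J. Bus. Econom. Statist.} 23 (2005), 1--19.
\bibitem{CK19} X.~Chen and K.~Kato. Randomized incomplete $U$-statistics in high
dimensions. \emph{Ann. Statist.} 47 (2019), 3127--3156.
\bibitem{CK20} X.~Chen and K.~Kato. Jackknife multiplier bootstrap: finite
sample approximations to the $U$-process supremum with applications.
\emph{Probab. Theory Related Fields} 176 (2020), 1097--1163.
\bibitem{CCK14} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Gaussian
approximation of suprema of empirical processes. \emph{Ann. Statist.} 42 (2014),
1564--1597.
\bibitem{CCK15} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Comparison and
anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab.
Theory Related Fields} 162 (2015), 47--70.
\bibitem{CCK16} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Empirical and
multiplier bootstraps for suprema of empirical processes of increasing
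complexity, and related Gaussian couplings. \emph{Stochastic Process. Appl.} 126
(2016), 3632--3651.
\bibitem{CCK17} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Central limit
theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45 (2017),
2309--2352.
\bibitem{Naz} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Detailed proof of
Nazarov's inequality. arXiv:1711.10696.
\bibitem{CCKK} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike. Sharp
high-dimensional Gaussian approximations over rectangles without covariance
restrictions. arXiv:2611.21474.
\bibitem{dlPG} V.~H.~de la Pe\~na and E.~Gin\'e. \emph{Decoupling: From
Dependence to Independence}. Springer, 1999.
\bibitem{Han} Q.~Han. Multiplier $U$-processes: sharp bounds and applications.
\emph{Bernoulli} 28 (2022), 87--124.
\bibitem{H63} W.~Hoeffding. Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
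\bibitem{IK} S.~Imai and Y.~Koike. Gaussian approximation for high-dimensional
$U$-statistics with size-dependent kernels. arXiv:2504.10866.
\bibitem{Leung} D.~Leung. Berry--Esseen theorems for the asymptotic normality of
incomplete $U$-statistics with Bernoulli sampling. arXiv:2406.05394.
\bibitem{NP} D.~Nolan and D.~Pollard. $U$-processes: rates of convergence.
\emph{Ann. Statist.} 15 (1987), 780--799.
\bibitem{SCK} Y.~Song, X.~Chen and K.~Kato. Stratified incomplete local simplex
tests for curvature of nonparametric multiple regression. \emph{Bernoulli} 29
(2023), 323--349. Numbering as in arXiv:2003.09091.
\bibitem{VW} A.~W.~van der Vaart and J.~A.~Wellner. \emph{Weak Convergence and
Empirical Processes}. Springer, 1996.
\end{thebibliography}

\appendix

\section{Maximal inequalities}\label{app:max}

From now on we drop the index $n$ from $K_n,B_n,D_n,\alpha_n,p_n$, and function
classes are countable. We take the following classical results as known.
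\begin{itemize}\itemsep0pt
\item \emph{Hoeffding decomposition} \cite[Section 3.5]{dlPG}. With
$\pi_\ell f=(\delta_{x_1}-P)\cdots(\delta_{x_\ell}-P)P^{r-\ell}f$, we have
$U_n(f)-P^rf=\sum_{\ell=1}^r\binom r\ell U_n(\pi_\ell f)$, where the $\ell$th
term is a $U$-statistic of order $\ell$.
\item \emph{Bonami} \cite[Theorem 3.2.2]{dlPG}. For independent random signs
$\tau_i$, reals $y_a$ indexed by sets $a$ of size $\ell$, and $k\ge2$, we have
$\|\sum_ay_a\prod_{i\in a}\tau_i\|_k\le k^{\ell/2}(\sum_ay_a^2)^{1/2}$.
\item \emph{Bernstein} \cite[Lemma 2.2.9]{VW}. A binomial variable with mean $N$
deviates from $N$ by more than $x$ with probability at most
$2\exp\{-x^2/(2N+2x/3)\}$.
\item \emph{Dudley} \cite[Corollary 2.2.8]{VW}. If a separable centered Gaussian
process $G$ has packing numbers $\mathsf N(y)$ for
$\mathsf d(t,t')=\|G(t)-G(t')\|_2$, then
$\E\sup_{\mathsf d(t,t')\le x}|G(t)-G(t')|\lesssim\int_0^x\sqrt{\log\mathsf N(y)}\,dy$.
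\item \emph{Nazarov} \cite[Theorem 1]{Naz}. If $(G_j)_{j\le J}$ is a centered
Gaussian vector with variances at least $\underline\sigma^2$, then
$\Pro(t<\max_jG_j\le t+x)\le(x/\underline\sigma)(\sqrt{2\log J}+2)$.
\end{itemize}
We also use two elementary bounds on $\|\max_{j\le J}|Y_j|\|_2$. It is at most
$(\sum_j\E|Y_j|^k)^{1/k}$ for $k\ge2$. For centered Gaussian $Y_j$ it is at most
$C\sqrt{\log 2J}\max_j\|Y_j\|_2$.

\subsection{Euclidean classes}

Call a class $\cF$ with envelope $F$ \emph{Euclidean} if, for every measure
$\mu$ with $\mu F<\infty$ and every $\epsilon\in(0,1)$, it can be partitioned
into at most $\exp\{C(K+\nu\log(1/\epsilon))\}$ cells of $L^1(\mu)$-diameter at
most $\epsilon\,\mu F$. For $\epsilon\ge n^{-C}$ the number of cells is at most
$e^{CK}$.

\begin{lemma}\label{lem:euclid}
Under {\rm(VC)} the class $\cH$ is Euclidean, as is any class with at most $n^C$
members. The property is inherited by subclasses. It is preserved by absolute
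values, sums, differences and products of two classes, composition with a fixed
map, and integration of some arguments against a finite measure. In each case
the envelopes are added, multiplied, composed or integrated accordingly.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_J$ be more than $\epsilon\mu H$ apart in $L^1(\mu)$. Then
$\mu_1(|h_i-h_j|/H)>\epsilon$ for $i\neq j$, where $\mu_1$ is the probability
measure with $\mu$-density $H/\mu H$. By the law of large numbers the same holds
for a finitely supported probability measure $\mu_2$ on $\{H>0\}$. For
$Q\propto H^{-2}\mu_2$, the Cauchy--Schwarz inequality gives
$\|h_i-h_j\|_{L^2(Q)}>\epsilon\|H\|_{L^2(Q)}$. Hence $J\le(2A/\epsilon)^\nu$,
and a maximal such family yields cells of diameter at most $2\epsilon\mu H$.

For sums and differences, intersect the two partitions. For products, use
$|ff'-f_1f_1'|\le F'|f-f_1|+F|f'-f_1'|$ and intersect the partitions for $F'\mu$
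and $F\mu$. For composition use the image measure, and for integration the
product measure. The other claims are immediate.
\end{proof}

\subsection{Symmetrization with one net}

Let $\zeta_1,\dots,\zeta_J$ be independent, with $J\le n^C$, and let
$(\zeta_i')$ be an independent copy. Fix $\ell\le r\wedge J$, and let $a$ range
over the subsets of $[J]$ of size $\ell$. A \emph{mixed tuple} is a tuple
$(z_i)_{i\in a}$ with each $z_i\in\{\zeta_i,\zeta_i'\}$. Let $\mu$ be the sum of
the point masses at all $2^\ell\binom J\ell$ mixed tuples, and put
$\pi_af=\big(\bigotimes_{i\in a}(\delta_{\zeta_i}-\mathrm{law}(\zeta_i))\big)f$.

\begin{lemma}\label{lem:sym}
For a Euclidean class $\cF$ of symmetric functions of $\ell$ variables and
$k\in\{1,2\}$,
\[
\Big\|\sup_f\Big|\sum_a\pi_af\Big|\Big\|_k\lesssim
K^{\ell/2}\Big\|\sup_f(\mu f^2)^{1/2}\Big\|_k+\max_a\|F(\zeta_a)\|_k.
\]
\end{lemma}

\begin{proof}
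Let $\Delta_af=\big(\bigotimes_{i\in a}(\delta_{\zeta_i}-\delta_{\zeta_i'})\big)f$,
so that $\pi_af=\E[\Delta_af\mid\zeta]$. Exchanging $\zeta_i$ with $\zeta_i'$
multiplies $\Delta_af$ by $-1$ if $i\in a$, and leaves it unchanged otherwise.
By Jensen's inequality the left side is therefore at most
$\|\sup_f|\sum_a\tau_a\Delta_af|\|_k$, where $\tau_a=\prod_{i\in a}\tau_i$ for
independent signs $\tau_i$.

Condition on $(\zeta,\zeta')$, partition $\cF$ for the measure $\mu$ with
$\epsilon=(2J)^{-\ell}$, and pick one function in each cell. Restricting the
supremum to these at most $e^{CK}$ functions costs at most $\epsilon\mu F$. This
is at most the average of $F$ over the mixed tuples, which gives the last term.
Bonami's inequality with an exponent of order $K$ bounds the conditional $L^2$
norm of the remaining maximum by $CK^{\ell/2}\sup_f(\sum_a(\Delta_af)^2)^{1/2}$.
Finally, $\sum_a(\Delta_af)^2\le2^\ell\mu f^2$.
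\end{proof}

\subsection{Independent sums, complete and incomplete $U$-processes}

\begin{lemma}\label{lem:sums}
Let $\zeta_i$ be as above, $\cF$ a Euclidean class of functions of one variable,
and $F_*=\max_iF(\zeta_i)$.
\begin{itemize}\itemsep0pt
\item[(a)] If all $f\ge0$, then
$\E\sup_f\sum_if(\zeta_i)\lesssim\sup_f\sum_i\E f(\zeta_i)+K\,\E F_*$.
\item[(b)] $\big\|\sup_f|\sum_i(f(\zeta_i)-\E f(\zeta_i))|\big\|_2\lesssim
\sqrt K\sup_f\big(\sum_i\E f^2(\zeta_i)\big)^{1/2}+K\|F_*\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $\E F_*<\infty$, so that the left side $z$ is finite. Since
$\sum_if^2(\zeta_i)\le F_*\sum_if(\zeta_i)$, Lemma \ref{lem:sym} with $\ell=k=1$
and the Cauchy--Schwarz inequality give
$z\le\sup_f\sum_i\E f(\zeta_i)+C(Kz\,\E F_*)^{1/2}+C\,\E F_*$. Now solve for $z$.

(b) Use Lemma \ref{lem:sym} with $\ell=1$ and $k=2$, and then (a) for the class
$\{f^2\}$.
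\end{proof}

\begin{lemma}\label{lem:U}
Let $\cF$ be a Euclidean class of symmetric functions on $S^r$.
\begin{itemize}\itemsep0pt
\item[(a)] Let $\ell\in[r]$, $f_\ell=P^{r-\ell}f$ and $F_\ell=P^{r-\ell}F$. Let
$F_{\ell*}$ be the maximum of $n$ independent copies of
$F_\ell(X_1,\dots,X_\ell)$. Then
\[
\E\sup_f|U_n(\pi_\ell f)|\lesssim\Big(\frac Kn\Big)^{\ell/2}
\min\Big\{\|F_\ell\|_2,\ \sup_f\|f_\ell\|_2+\sqrt{K/n}\,\|F_{\ell*}\|_2\Big\}.
\]
\item[(b)] Let $I\subset I_{n,r}$. Let $Z_\iota^{(m)}$, for $\iota\in I$ and
$m\in[M]$, be independent Bernoulli variables with mean $p=N/|I|$, independent
of the data. Put $\bD^{(m)}f=N^{-1}\sum_{\iota\in I}(Z_\iota^{(m)}-p)f(X_\iota)$.
Under {\rm(MB)}, for $k\in[2,\infty]$,
\[
\Big\|\max_m\|\bD^{(m)}\|_\cF\Big\|_2\lesssim
\Big(\frac KN\,\E\sup_f\frac1{|I|}\sum_{\iota\in I}f^2(X_\iota)\Big)^{1/2}
+\frac KN(MN)^{1/k}\|F\|_k.
\]
\end{itemize}
\end{lemma}

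\begin{proof}
(a) Apply Lemma \ref{lem:sym} to $\{f_\ell\}$ with $\zeta_i=X_i$ and $k=1$. The
left side is at most $C(K/n)^{\ell/2}\Psi^{1/2}+Cn^{-\ell}\|F_\ell\|_1$, where
$\Psi$ is the expected supremum of the average of $f_\ell^2$ over the mixed
tuples. The second term is within the claimed bound, and $\Psi\le\|F_\ell\|_2^2$.

For the other bound, permute $[n]$ at random and choose $X_i$ or $X_i'$ at
random for each $i$. Cut the resulting list into $J=\lfloor n/\ell\rfloor$
blocks $Y_1,\dots,Y_J$ of length $\ell$. The blocks are i.i.d.\ with law
$P^\ell$. Given $(X,X')$, each block is a uniformly chosen mixed tuple, up to
order. Jensen's inequality and Lemma \ref{lem:sums}(a) give
\[
\Psi\le\E\sup_f\frac1J\sum_{j\le J}f_\ell^2(Y_j)
\lesssim\sup_f\|f_\ell\|_2^2+\frac Kn\|F_{\ell*}\|_2^2.
\]

(b) Condition on the data. Apply Lemma \ref{lem:sums}(b) to the independent
triples $(Z_\iota^{(m)},m,X_\iota)$ and the Euclidean class of functions
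$(z,m',x)\mapsto z\ind\{m'=m\}f(x)$, indexed by $(m,f)$. Then take $L^2$ norms
over the data, using $\sum_{\iota,m}\E[Z_\iota^{(m)}F^k(X_\iota)]=MN\|F\|_k^k$
when $k<\infty$.
\end{proof}

\section{Comparison with a Gaussian supremum}\label{app:compare}

For real random variables $Y,Y'$ and $\delta>0$, let
\[
\Lambda_\delta(Y,Y')=\sup_t\max\big\{\Pro(Y\le t)-\Pro(Y'\le t+\delta),\
\Pro(Y'\le t)-\Pro(Y\le t+\delta)\big\}.
\]
We have
$\Lambda_{\delta+\delta'}(Y,Y'')\le\Lambda_\delta(Y,Y')+\Lambda_{\delta'}(Y',Y'')$
and $\Lambda_\delta(Y,Y')\le\Pro(|Y-Y'|>\delta)$. Moreover, $\Lambda_\delta$ is
at most the expectation of its conditional version given any $\sigma$-field.

\begin{lemma}\label{lem:compare}
Let $\cP$ be a partition of a countable set $T$ into at most $e^{CK}$ cells, and
let $b:T\to\R$ be bounded. Let $G$ be a centered Gaussian process on $T$, and
let $S=\sum_i\zeta_i$ be a finite sum of independent centered processes with
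finite variances. For $\delta>0$ and $\beta=K/\delta$,
\begin{multline*}
\Lambda_{C\delta}\big(\sup(b+S),\sup(b+G)\big)\lesssim
\frac{\E[\osc_\cP S+\osc_\cP G]}\delta
+\frac K{\delta^2}\|\Cov S-\Cov G\|_{T\times T}\\
+\frac{K^2}{\delta^3}\sup_{t\in T}\sum_i\E|\zeta_i(t)|^3
+\sum_i\E\big[\beta^2\|\zeta_i\|_T^2;\ \beta\|\zeta_i\|_T>1\big].
\end{multline*}
If $S$ is a centered Gaussian process, the last two terms can be omitted.
\end{lemma}

\begin{proof}
Pick one point in each cell, and replace $b$ at that point by its supremum over
the cell. By Markov's inequality, at the price of the first term we may assume
$T=[J]$ with $\log J\lesssim K$.

Let $\Phi(x)=\beta^{-1}\log\sum_je^{\beta(b_j+x_j)}$, so that
$0\le\Phi(x)-\max(b+x)\le C\delta$. Fix a smooth $\psi$ with
$\ind_{(-\infty,0]}\le\psi\le\ind_{(-\infty,1]}$. It suffices to bound
$|\E f(S)-\E f(G)|$ for $f=\psi((\Phi-t)/\delta)$, uniformly in $t\in\R$.

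The weights $\mathsf w_j=\partial_j\Phi$ form a probability vector, and
$\mathsf w_j(x+y)\le e^{2\beta\|y\|_T}\mathsf w_j(x)$. The first three
derivatives of $\Phi$ are the mean, $\beta$ times the covariance, and $\beta^2$
times the third central moment under these weights. Since $\beta\ge1/\delta$,
the chain rule and H\"older's inequality give
\begin{equation}\label{eq:deriv}
\sum_{j,k}|\partial_j\partial_kf|\lesssim\frac\beta\delta,\qquad
|\nabla^3f(x)[y,y,z]|\lesssim\frac{\beta^2}\delta
\sum_j\mathsf w_j(x)\big(|y_j|^3+|z_j|^3\big).
\end{equation}

Take $G$ independent of $S$. For $u\in(0,1)$ put $Y=\sqrt u\,S+\sqrt{1-u}\,G$
and $Y_i=Y-\sqrt u\,\zeta_i$. Let $\zeta_i'$ be a copy of $\zeta_i$ and $\theta$
be uniform on $[0,1]$, both independent of everything else. Since $\zeta_i$ is
centered and independent of $Y_i$,
\[
u^{-1/2}\,\E\nabla f(Y)[\zeta_i]
=\E\nabla^2f(Y_i+\theta\sqrt u\,\zeta_i')[\zeta_i',\zeta_i'].
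\]
Together with Gaussian integration by parts in $G$, this yields
\begin{gather*}
2\frac d{du}\E f(Y)=\E\langle\Cov S-\Cov G,\nabla^2f(Y)\rangle+\sum_i\E\,\Gamma_i,\\
\Gamma_i:=\big(\nabla^2f(Y_i+\theta\sqrt u\,\zeta_i')-\nabla^2f(Y)\big)
[\zeta_i',\zeta_i'].
\end{gather*}
The covariance term is handled by \eqref{eq:deriv}. If $S$ is Gaussian, we
integrate by parts in $S$ as well, and no $\Gamma_i$ appears.

Let $m_i=\|\zeta_i\|_T\vee\|\zeta_i'\|_T$. On $\{\beta m_i>1\}$ we have
$|\Gamma_i|\lesssim\beta^2m_i^2$, which gives the last term of the lemma. On
$\{\beta m_i\le1\}$, consider the segment between the two arguments of
$\nabla^2f$. Its points are within $2/\beta$ of both $Y$ and
$Y_i'=Y_i+\sqrt u\,\zeta_i'$. So by \eqref{eq:deriv},
\[
|\Gamma_i|\lesssim\frac{\beta^2}\delta\sum_j
\big(\mathsf w_j(Y)|\zeta_i'(j)|^3+\mathsf w_j(Y_i')|\zeta_i(j)|^3\big).
\]
Both products have mean $\E\mathsf w_j(Y)\cdot\E|\zeta_i(j)|^3$. Summing over
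$i$ and using $\sum_j\mathsf w_j=1$ gives the third term. Integrating over $u$
finishes the proof.
\end{proof}

For $q\in[2,\infty]$ let $\chi=(\sum_i\E\|\zeta_i\|_T^q)^{1/q}$, read as an
essential supremum when $q=\infty$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\sum_i\E\big[\beta^2\|\zeta_i\|_T^2;\ \beta\|\zeta_i\|_T>1\big]\le\beta\chi
\qquad\text{whenever }\beta\chi\le1.
\end{equation}

\section{Proofs for stratified incomplete $U$-processes}\label{app:proofs}

\subsection{Reductions}

For Theorem \ref{thm:gauss}, put $\rho=\eta_n$ and $N_0=N$, and disregard every
statement about the bootstrap. For Theorem \ref{thm:boot}, put $\rho=\varrho_n$
and $N_0=N\wedge N_2$. We may assume that $\rho$ is below a small constant.
Define
\[
a_1=\frac D{\sqrt n}+\frac B{\sqrt{N_0}},\qquad
a_2=\frac D{n^{1/2-1/q}}+\frac{M^{1/q}B^{1-2/q}D^{2/q}}{N_0^{1/2-1/q}},\qquad
a_3=\frac{D^{3-2/q}}{n^{1-1/q}}.
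\]
In both cases
\begin{equation}\label{eq:rates}
K^{7/2}a_1\le\rho^4,\qquad K^{3/2}a_2\le\rho^2,\qquad K^2a_3\le\rho^2,
\end{equation}
and in the second case also $K^{5/2}a_3\le\rho^3$. In particular $KD^2\le n$,
$B^2\le N\le n^r$ and $K\le\rho^8N_0$. All comparisons are made at the scale
\[
\delta=\lambda\rho/\sqrt K,\qquad\text{where }\lambda^2=1+\alpha c_2.
\]
Note that $\lambda\ge1\vee\sqrt\alpha$ and $1/n\le\delta\rho^2$.

\head{Centering.} By (PM) and separability we may take $\cH$ countable. Since
$\E U'_{n,N}(h)=P^rh\cdot\Pro(\widehat N^{(1)}>0)$, centering at $P^rh$ instead
changes $\bM_n$ by at most $\sqrt n\,e^{-N}P^rH\lesssim1/n\le\delta$. We make
this change. By Bernstein's inequality and (MB), there is a $\cD_n'$-measurable
event $\cE$ of probability at least $1-1/n$ on which, for all $k$ and $m$,
\begin{equation}\label{eq:counts}
|\widehat N^{(m)}/N-1|\le C\sqrt{K/N}\le\tfrac12,\qquad
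|\widehat N_2^{(k,m)}/N_2-1|\le C\sqrt{K/N_2}\le\tfrac12 .
\end{equation}
Now replace each $h$ by $h-P^rh$, keeping its label and its stratum, and replace
$H$ by $H+P^rH$. This does not change $W$, nor $\bM_n$ and $\bM_n^\#$ on $\cE$.
The class stays Euclidean by Lemma \ref{lem:euclid}, and this is the only
consequence of (VC) that we use. By Jensen's inequality, (MT) survives with a
larger $C_0$. So from now on $P^rh=0$ and $g_h=P^{r-1}h$.

\head{Two partitions.} Use the Euclidean property for the measure with
$P^r$-density $H$, together with $|h-h'|^2\le2H|h-h'|$, and split the cells
along the strata. For each $x\in(0,1)$ this gives at most
$\exp\{C(K+\nu\log(1/x))\}$ cells of $L^2(P^r)$-diameter at most $x\|H\|_2$. Let
$\cP_0$ be the partition for $x=n^{-r-3}$. Its cells have diameter
$\lesssim n^{-3}$. Within a stratum, the increments of $W_A$ and $W_B$ have
standard deviation at most $\|h-h'\|_2$. Dudley's inequality therefore gives
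\begin{equation}\label{eq:oscW}
\E\osc_{\cP_0}W_A+\sqrt\alpha\,\E\osc_{\cP_0}W_B
\lesssim\sqrt n\cdot n^{-3}\sqrt K\le1/n.
\end{equation}

Given the data, intersect $\cP_0$ with the partition for
$\mu=\sum_\iota\delta_{X_\iota}$ and $\epsilon=n^{-2r-2}$. The result $\cP_X$
still has at most $e^{CK}$ cells. Two kernels in one cell satisfy
\begin{equation}\label{eq:Theta}
\sum_\iota|h-h'|(X_\iota)\le\Theta:=n^{-2r-2}\sum_\iota H(X_\iota),
\qquad\text{and}\quad\E\Theta\lesssim n^{-r-2}D\le n^{-r-3/2}.
\end{equation}
We use $\cP_X$ only for fixed data, to derive bounds that do not involve it. No
measurable choice of $\cP_X$ is needed.

\head{Anti-concentration.} By \eqref{MTa} and \eqref{MTe}, we have
$\Var W(h)\gtrsim\lambda^2$. Apply Nazarov's inequality to one point from each
cell of $\cP_0$, and use \eqref{eq:oscW}. This gives
$\Pro(t<\widetilde\bM_n\le t+C\delta)\lesssim\rho$ for every $t$. Hence, for any
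random variable $Y$,
\begin{equation}\label{eq:kolm}
\sup_t|\Pro(Y\le t)-\Pro(\widetilde\bM_n\le t)|
\lesssim\Lambda_{C\delta}(Y,\widetilde\bM_n)+\rho.
\end{equation}

\subsection{Supporting calculations}

Let $\cF_1=\cH$, $\cF_2=\{hh':h,h'\in\cH\}$, and $\cF_s=\{|h|^s:h\in\cH\}$ for
$s=3,4$. Each $\cF_s$ is Euclidean with envelope $H^s$. Write
$R_nf=\sum_{\ell\ge2}\binom r\ell U_n(\pi_\ell f)$ for the H\'ajek remainder.
For the kernel $\tilde h$ of \eqref{eq:key}, it is formed from the i.i.d.\ pairs
$(\xi_i,X_i)$. Let $\bD^{(m)}$ be as in Lemma \ref{lem:U}(b) with $I=I_{n,r}$.
Let $\bD^{(k,m)}$ be its analogue for $I=\{\iota:\iota\ni k\}$, the variables
$Z_\iota^{(k,m)}$ and the budget $N_2$.

\begin{lemma}
For $s\in\{2,3,4\}$ and $k\in[n]$,
\begin{align}
\sqrt n\,\E\sup_h|R_nh|&\lesssim Ka_1+K^{3/2}a_3,&
\sqrt n\,\E\sup_h|R_n\tilde h|&\lesssim Ka_1+K^2a_3,\label{eq:R}\\
\E\|U_n\|_\cH&\lesssim\sqrt Ka_1,&
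\E\|U_n-P^r\|_{\cF_s}&\lesssim c_s\sqrt Ka_1,\label{eq:U}\\
\E\max_m\|\bD^{(k,m)}\|_\cH^2&\lesssim Ka_1^2,&
\E\max_m\|\bD^{(m)}\|_{\cF_2}&\lesssim c_2(\sqrt Ka_1+Ka_2^2),\label{eq:D}\\
\E\big[\|U'_{n,N}\|_\cH;\cE\big]&\lesssim\sqrt Ka_1.\label{eq:Uprime}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:U}(a) to $\cF_s$ with \eqref{MTb} and \eqref{MTc}, using
$2|hh'|\le h^2+h'^2$ when $s=2$. Take the second entry of the minimum for
$\ell\le2$, with $\|F_{\ell*}\|_2\le n^{1/q}\|F_\ell\|_q$, and the first entry
for $\ell\ge3$. This gives
\[
\E\sup_{f\in\cF_s}|U_n(\pi_\ell f)|\lesssim\frac{c_sD}{\sqrt n}\times
\begin{cases}
\sqrt K+Ka_2,&\ell=1,\ s\ge2,\\
Ka_1+K^{3/2}a_3,&\ell=2,\\
\sqrt n\,(KD^2/n)^{\ell/2}\le K^{3/2}D^3/n\le K^{3/2}a_3,&\ell\ge3.
\end{cases}
\]
For $\ell=s=1$, the first entry gives the bound $D\sqrt{K/n}$. Since $c_1D=1$,
the first half of \eqref{eq:R} follows. So does \eqref{eq:U}, in view of
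\eqref{eq:rates}.

The class $\{\tilde h\}$ is Euclidean with envelope $|\xi_1+\dots+\xi_r|H$.
Integrating out $r-\ell$ pairs turns $\tilde h$ into
$(\xi_1+\dots+\xi_\ell)P^{r-\ell}h$, and turns the envelope into at most
$(r+\sum_{i\le\ell}|\xi_i|)P^{r-\ell}H$. By independence, the $L^2$ norms in the
computation above change by constant factors, except that $\|F_{2*}\|_2$ gains a
factor of at most $C\sqrt K$. This proves the second half of \eqref{eq:R}.

Lemma \ref{lem:U}(b) for $\cH$, with exponent $q$, $h^2\le H^2$ and \eqref{MTd},
bounds the $L^2$ norms of $\max_m\|\bD^{(m)}\|_\cH$ and
$\max_m\|\bD^{(k,m)}\|_\cH$ by $C(\sqrt Ka_1+Ka_1a_2)\lesssim\sqrt Ka_1$. Next,
\eqref{eq:U} and \eqref{MTb} with $\ell=0$ give
\begin{equation}\label{eq:34}
\E\sup_hU_n(|h|^s)\lesssim c_s\qquad(s=3,4).
\end{equation}
Since $\sqrt{c_4}=c_2B$, Lemma \ref{lem:U}(b) for $\cF_2$ with exponent $q/2$
completes \eqref{eq:D}. Finally, \eqref{eq:Uprime} follows from
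\eqref{eq:counts} and the identity
\begin{equation}\label{eq:identity}
(\widehat N^{(m)}/N)\,U'_{n,N}(h)=U_n(h)+\bD^{(m)}h,\qquad m=\sigma(h).
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

Let $S_A(h)=rn^{-1/2}\sum_kg_h(X_k)$ and $S_B(h)=\sqrt n\,\bD^{(\sigma(h))}h$.
By \eqref{eq:kolm}, it suffices to show $\Lambda_{C\delta}\lesssim\rho$ for each
consecutive pair in the list
\[
\bM_n,\qquad\sup(S_A+S_B),\qquad\sup(S_A+\sqrt\alpha\,W_B),\qquad\widetilde\bM_n.
\]

\step{Step 1: linearization.} By \eqref{eq:identity},
\[
\sqrt n\,U'_{n,N}(h)-S_A(h)-S_B(h)
=\sqrt n\,R_nh+\big(1-\widehat N^{(\sigma(h))}/N\big)\sqrt n\,U'_{n,N}(h).
\]
By \eqref{eq:R}, \eqref{eq:counts} and \eqref{eq:Uprime}, the supremum norm of
the right side has expectation on $\cE$ at most
$C(Ka_1+K^{3/2}a_3+\sqrt\alpha Ka_1)\lesssim\delta\rho$. Markov's inequality
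settles the first pair.

\step{Step 2: the sampling noise.} Condition on the data. Apply Lemma
\ref{lem:compare} with $\cP=\cP_X$, $b=S_A$, $G=\sqrt\alpha\,W_B$ and $S=S_B$,
whose summands are
\[
\zeta_{\iota,m}(h)=\sqrt n\,N^{-1}(Z_\iota^{(m)}-p)\,h(X_\iota)\ind\{\sigma(h)=m\}.
\]
We bound the expectations of the four terms.

Since $\osc_{\cP_X}S_B\le\sqrt n\,\Theta$, the first is $\lesssim1/(n\delta)\le\rho$
by \eqref{eq:oscW} and \eqref{eq:Theta}.

The conditional covariance of $S_B$ is
$\alpha(1-p)U_n(hh')\ind\{\sigma(h)=\sigma(h')\}$. It differs from
$\alpha\gamma_B$ by at most $\alpha\|U_n-P^r\|_{\cF_2}+\alpha p\sup_h\Var(h)$.
Here $\alpha p\lesssim n^{1-r}$, so the last summand is
$\lesssim(D^2/n)^{r-1}\le a_1$ by \eqref{MTe}. By \eqref{eq:U}, the second term
is $\lesssim K\delta^{-2}\lambda^2\sqrt Ka_1\le\rho$.

For the other two terms, note that $\E|Z_\iota^{(m)}-p|^k\le p$ for $k\ge2$. By
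\eqref{eq:34} and $c_3=c_2^{3/2}B$, the third term is
\[
\lesssim K^2\delta^{-3}\alpha^{3/2}N^{-1/2}c_3\le K^2\delta^{-3}\lambda^3a_1\le\rho.
\]
The expectation of the fourth is bounded by \eqref{eq:tail} with unconditional
moments. Here $\chi\le\sqrt n\,N^{-1}(MN)^{1/q}\|H\|_q\lesssim\lambda a_2$, so
$\beta\chi\lesssim K^{3/2}a_2/\rho\le\rho$.

\step{Step 3: the H\'ajek projection.} Condition on $W_B$. Apply Lemma
\ref{lem:compare} with $\cP=\cP_0$, $b=\sqrt\alpha\,W_B$, $G=rW_A$ and $S=S_A$.
The covariances agree. Recall that $\|P^{r-1}H\|_q\lesssim D$. Lemma
\ref{lem:sums}(b), for the differences $g_h-g_{h'}$ within cells, gives
\[
\E\osc_{\cP_0}S_A\lesssim\sqrt Kn^{-3}+Ka_2\lesssim\delta\rho,
\]
and \eqref{eq:oscW} bounds the oscillation of $G$. By \eqref{MTa}, the third
term is $\lesssim K^2\delta^{-3}D/\sqrt n\le\rho$. The fourth is $\lesssim\rho$
by \eqref{eq:tail}, because $\chi\lesssim a_2$. \qed

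\subsection{Proof of Theorem \ref{thm:boot}}\label{app:boot}

Let $\Lambda^\#$ be the value of $\Lambda_{C\delta}$ between the conditional law
of $\bM_n^\#$ given $\cD_n'$ and the law of $\widetilde\bM_n$. We show that
$\E[\Lambda^\#;\cE]\lesssim\rho^2$. Markov's inequality then gives
$\Pro(\Lambda^\#>\rho)\lesssim\rho$, and \eqref{eq:kolm} completes the proof.
Fix $\cD_n'$ in $\cE$, and let $T$ contain one kernel from each cell of $\cP_X$.

\step{Step 1: passing to $T$.} Let $\xi_*$ be the largest absolute value of a
multiplier. The definition of $\bU^\#$ and the triangle inequality give
$\osc_{\cP_X}\bU^\#\lesssim n^r\xi_*\Theta$, whose expectation is $\lesssim1/n$.
Together with \eqref{eq:oscW}, this lets us restrict both suprema to $T$ at an
expected cost $\lesssim1/(n\delta)\le\rho^2$.

\step{Step 2: linearization.} With $m=\sigma(h)$, define
\[
S^\#(h)=\frac r{\sqrt n}\sum_k\xi_kg_h(X_k)
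+\Big(\frac\alpha{\widehat N^{(m)}}\Big)^{1/2}
\sum_\iota\xi_\iota^{(m)}Z_\iota^{(m)}h(X_\iota).
\]
Let $e_k=\bG^{(k)}-U^{(k)}$ and $\bar e=n^{-1}\sum_ke_k$. Counting the tuples
that contain each $k$ gives \eqref{eq:key}, and also $n^{-1}\sum_kU^{(k)}=U_n$.
The kernel $\tilde h$ is centered, and $\pi_1\tilde h(\xi,x)=\xi g_h(x)$.
Therefore
\[
\bU^\#(h)-S^\#(h)=r\sqrt n\,R_n\tilde h
+\frac r{\sqrt n}\sum_k\xi_k\big(e_k(h)-\bar e(h)\big)
-r\,\Xi_0U_n(h)-\sqrt\alpha\,\Xi_mU'_{n,N}(h).
\]
Here $\Xi_0=n^{-1/2}\sum_k\xi_k$ and
$\Xi_m=(\widehat N^{(m)})^{-1/2}\sum_\iota\xi_\iota^{(m)}Z_\iota^{(m)}$ are
conditionally standard normal. The last three terms are conditionally Gaussian,
and $\log|T|\lesssim K$. Hence
\begin{multline*}
\E\big[\|\bU^\#-S^\#\|_T\mid\cD_n'\big]\lesssim
\sqrt n\,\E\big[\sup_h|R_n\tilde h|\mid\cD_n'\big]\\
+\sqrt K\Big\{\Big(\frac1n\sum_k\|e_k\|_\cH^2\Big)^{1/2}
+\|U_n\|_\cH+\sqrt\alpha\,\|U'_{n,N}\|_\cH\Big\}.
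\end{multline*}
As in \eqref{eq:identity},
\[
(\widehat N_2^{(k,m)}/N_2)\,e_k(h)
=\bD^{(k,m)}h+\big(1-\widehat N_2^{(k,m)}/N_2\big)U^{(k)}(h).
\]
Since $\E\|U^{(k)}\|_\cH^2\le\|H\|_2^2\lesssim B^2$, the bounds
\eqref{eq:counts} and \eqref{eq:D} give $\E[\|e_k\|_\cH^2;\cE]\lesssim Ka_1^2$.
Now use \eqref{eq:R}, \eqref{eq:U} and \eqref{eq:Uprime}. The expected cost on
$\cE$ of replacing $\bU^\#$ by $S^\#$ is
\[
\lesssim\delta^{-1}\lambda(Ka_1+K^2a_3)
=(K^{3/2}a_1+K^{5/2}a_3)/\rho\lesssim\rho^2.
\]

\step{Step 3: covariances.} Given $\cD_n'$, the process $S^\#$ is centered
Gaussian. With $m=\sigma(h)$, its covariance is
\[
\frac{r^2}n\sum_k(g_hg_{h'})(X_k)
+\frac{\alpha N}{\widehat N^{(m)}}\big(U_n(hh')+\bD^{(m)}(hh')\big)
\ind\{\sigma(h')=m\}.
\]
Let $\Delta$ be its uniform distance on $\cH\times\cH$ from
$r^2\gamma_A+\alpha\gamma_B$. The class $\{g_hg_{h'}\}$ has second moments
$\lesssim D^2$ by \eqref{MTa}, and its envelope has $L^{q/2}$ norm $\lesssim D^2$.
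By Lemma \ref{lem:sums}(b), the first part of the covariance contributes
$\lesssim\sqrt Ka_1+Ka_2^2$ to $\E[\Delta;\cE]$. By \eqref{eq:U}, \eqref{eq:D},
\eqref{eq:counts} and $|\gamma_B|\lesssim c_2$, the second part contributes at
most $C\alpha c_2$ times the same amount. The Gaussian case of Lemma
\ref{lem:compare}, applied on $T$ partitioned into points, now replaces $S^\#$
by $W$ at an expected cost
\[
\lesssim K\delta^{-2}\,\E[\Delta;\cE]
\lesssim(K^{5/2}a_1+K^3a_2^2)/\rho^2\lesssim\rho^2.
\]
Adding the three costs gives $\E[\Lambda^\#;\cE]\lesssim\rho^2$. \qed

\section{Proof for the concavity test}\label{app:test}

We prove Theorem \ref{thm:test}. Constants may now depend on the quantities
listed there, and we may assume $n\ge C_0$. Put $b=b_n$, $D=b^{-d/2}$ and
$B=D^r$. Let $\phi_\ell=1+\sum_{i\le\ell}|y_i-f_0(v_i)|$ for the identity
kernels, and $\phi_\ell=1$ for the sign kernels. Let $G_\ell$ be the set on
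which $v_1,\dots,v_\ell$ lie in $\cV^b$ and within maximum distance $b$ of each
other. Then $H=CD^{2r-1}\phi_r\ind_{G_r}$ is an envelope.

\step{Entropy and measurability.} Cubes and orthants form VC classes of sets, so
their indicators have polynomial covering numbers \cite[Theorem 2.6.4]{VW}.
Under (C1), either $L(v-x)$ is the indicator of a cube, or it equals
$\int\ind\{x+z\le v\}\,d\varpi(z)$ for a finite signed measure $\varpi$. By
Lemma \ref{lem:euclid}, $\{h_v\}$ is Euclidean with $\nu=1$ and $K=\log n$.
This is all that Appendix \ref{app:proofs} needs from (VC). For (PM), take a
countable dense subset of each stratum of $\cV$. This suffices for continuous
$L$, because $h_v$ and $P^rh_v$ are then continuous in $v$. It also suffices for
the uniform kernel.\footnote{Here $P^rh_v$ is still continuous. A small move of
$v$ leaves all $h_v(X_\iota)$ unchanged, provided that it goes strictly away
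from $V_i$ in each coordinate where $v$ and $V_i$ differ by exactly $b/2$.
Almost surely there is at most one such $i$ per coordinate. Fix a set of
coordinates and directions. The points of a stratum that cannot be approached
within it in this way project onto a countable union of sets with no strictly
ordered pair. Such a union is Lebesgue null, so the data almost surely avoid it.}

\step{Upper bounds in (MT).} By (C4), the part of $\cV^b$ within distance $b$ of
a given point has probability $\lesssim D^{-2}$. Let $Q_v$ be the cube of side
$b$ centered at $v$. Integrating out $r-\ell$ arguments gives
\[
P^{r-\ell}|h_v|^s\lesssim c_sD^{2\ell}\phi_\ell^s\,\ind\{v_1,\dots,v_\ell\in Q_v\},
\qquad P^{r-\ell}H^s\lesssim c_sD^{2\ell}\phi_\ell^s\,\ind_{G_\ell},
\]
the first for $\ell\ge0$ and the second for $\ell\ge1$. The two indicators have
means $\lesssim D^{-2\ell}$ and $\lesssim D^{2-2\ell}$. By (C6), each
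conditional moment of $\phi_\ell$ is bounded on these sets. So \eqref{eq:inf1}
and \eqref{eq:inf2} hold for every finite $k$, with a constant depending on $k$.
As in the proof of Theorem \ref{thm:bounded}, they give all the upper bounds in
(MT), for any finite $q\ge4$.

\step{Lower bounds in (MT).} The lower bound in \eqref{MTa} is (C5). Since $h_v$
vanishes unless all covariates lie in $Q_v$, the Cauchy--Schwarz inequality
gives $(P^{r-1}h_v)^2\lesssim D^{2-2r}P^{r-1}h_v^2$. Integrating and using (C5),
we get $P^rh_v^2\gtrsim D^{2r-2}=c_2$. Moreover,
\[
(P^rh_v)^2\lesssim1\lesssim\Var(P^{r-1}h_v)\le\Var(h_v).
\]
Hence $\Var(h_v)\gtrsim P^rh_v^2\gtrsim c_2$, which completes \eqref{MTe}.

\step{Rates.} Let $\kappa_0=\kappa\wedge\kappa'$ and $N_0=N\wedge N_2$, so that
$B^2/N_0=n^{-\kappa_0}$. By (C2) and (C3),
\[
\frac{D^2}{n^{1-2/q}}\lesssim n^{2/q-1/3},\qquad
\frac{D^{3-2/q}}{n^{1-1/q}}\lesssim n^{1/q-1/C_0},\qquad
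\frac{M^{2/q}B^{2-4/q}D^{4/q}}{N_0^{1-2/q}}\lesssim n^{2(C_0+1)/q-\kappa_0/2}.
\]
Fix $q$ so large that the three exponents are negative. Then
$\eta_n+\varrho_n\le Cn^{-1/C}$, and Theorems \ref{thm:gauss} and \ref{thm:boot}
give the claim. \qed

\end{document}
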